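# Extreme singular values of sparse inhomogeneous random matrices without counting paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumitriu and Zhu bounded both extreme singular values of a sparse inhomogeneous rectangular random matrix, and extended the Bai–Yin theorem to random bipartite graphs of degree $\omega(\log n)$. We give a short, self-contained proof of their results. Both edges follow from one inequality for the action of the matrix on random vectors of low degree, proved with Cauchy–Schwarz and Pythagoras. The proof needs fewer hypotheses, and it improves both the leading term and the error term for the smallest singular value.

## 1. Introduction

Let $X$ be an $n\times m$ matrix with independent, centered, real or complex entries. Put $N=\max(n,m)\ge2$ and $s_{ij}=\mathbb E|X_{ij}|^2$. Assume that, for some $K>0$, $\rho\in[0,1]$ and $\gamma\in(0,1]$,

$$
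|X_{ij}|\le K,\qquad \rho\le\sum_i s_{ij}\le 1\ \text{ for all } j,\qquad \sum_j s_{ij}\le\gamma\ \text{ for all } i. \tag{1}
$$

Set $\eta=K\sqrt{\log N}$. The main example is the centered, normalized biadjacency matrix of a random bipartite graph with maximal expected degree $d$, for which $K=d^{-1/2}$.

We write $\sigma_{\max}$ and $\sigma_{\min}$ for the square roots of the extreme eigenvalues of $X^*X$. The constant $C$ depends only on a positive lower bound for $\gamma$ and may change from line to line.

**Theorem 1.** *Each of the following bounds holds with probability at least $1-N^{-3}$. Each also holds with its left side replaced by its expectation.*

*(a) If $\eta\le e$, then*
$$\sigma_{\max}\le 1+\sqrt\gamma+C\eta .$$

*(b) If $\eta>e$ and $\max s_{ij}\le 4/\log N$, then*
$$\sigma_{\max}\le C\eta/\sqrt{\log\eta}.$$

*(c) If $\rho>\gamma$, then*
$$\sigma_{\min}\ge\sqrt\rho-\sqrt\gamma-\frac{C\eta}{\sqrt\rho-\sqrt\gamma}.$$

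### Previous results

For i.i.d. entries with a fixed law and finite fourth moment, the limits of the extreme singular values are given by the Bai–Yin theorem [2]. Dumitriu and Zhu [8] proved (a) and (b) under additional hypotheses, which include a polynomial upper bound on $1/K$ and imply $s_{ij}\le N^{-1/10}$. When also $\rho-\sqrt\gamma=\Omega(1)$ and $\eta$ is small, they proved

$$
\sigma_{\min}\ge\sqrt{(1-\sqrt\gamma)(\rho-\sqrt\gamma)}-O(\eta^{1/4}). \tag{2}
$$

Their proof builds on the Hermitian result of Benaych-Georges, Bordenave and Knowles [5]. It has three parts:

- an Ihara–Bass formula for the non-backtracking matrix, analyzed separately at each edge;
- an enumeration of non-backtracking paths by reduced multigraph and genus;
- concentration inequalities for row norms, column norms and singular values.

To my knowledge, this is the only previous proof of their full result. Other approaches give parts of it.

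The moment comparison method [4, 11] gives the upper edge $1+\sqrt\gamma+o(1)$ when $\eta\to0$. The universality principle of Brailovskaya and van Handel [6] (see also [13]) gives the lower edge $\sqrt\rho-\sqrt\gamma$, but requires $d\gg\log^4 n$ for graphs; see [8, Remark 2.5]. Tropp's comparison theorem [14] gives the sharp upper edge for $d\gg\log^2n$, but not the sharp lower edge. For homogeneous graphs with $d\asymp\log n$, the paper [7] locates the outliers, a finer question that we do not treat.

### What is new

The main contribution is the proof in Sections 2 and 3. It uses none of the three ingredients above and quotes no result about random matrices. Parts (a) and (c) require no upper bound on $1/K$ and no extra bound on the variances. Part (c) improves both terms of (2). Section 4 derives all the main statements of [8].

We regard the random matrix as a deterministic multiplication operator and restrict it to functions of low degree. This viewpoint was used by Heidary [9] for sparse subspace embeddings. It was also developed by Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [3] for norms of Gaussian series; they announce non-Gaussian extensions. Splitting a multiplication operator into creation, annihilation and preservation parts is classical [1].

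The step specific to this paper is a projection onto *leaves*. It makes the main part of the creation operator an exact weighted isometry, which gives the lower edge. It also puts most of the preservation operator in an orthogonal direction, which gives the error $O(\eta)$.

## 2. The matrix acting on random vectors of low degree

Let $V$ be the disjoint union of the row and column indices, viewed as the vertex set of the complete bipartite graph. Write $u\sim v$ if $u$ and $v$ lie on opposite sides. Put

$$
H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad s_{uv}=\mathbb E|H_{uv}|^2,\qquad d_v=\sum_{u\sim v}s_{uv},\qquad s=\max s_{uv}\le K^2 .
$$

For a set $S$ of edges, let $\deg_S u$ be the number of edges of $S$ at $u$. Every edge has one endpoint on each side, so

$$
\sum_{u\sim v}\deg_S u=|S|\qquad\text{for every } v. \tag{3}
$$

This is the only counting fact we need.

**The Hilbert space.** Consider random vectors $f=(f_v)_{v\in V}$ that are functions of $X$, with norm $\|f\|^2=\sum_v\mathbb E|f_v|^2<\infty$. The map $f\mapsto Hf$ is a bounded self-adjoint operator on this space.

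Let $\mathbb E_{uv}$ integrate out the entry on the edge $uv$. By independence, these operators are commuting orthogonal projections on scalar $L^2$. Hence $L^2$ is the orthogonal sum of their joint eigenspaces

$$
\mathcal H_S=\{g:\ \mathbb E_{uv}g=0\text{ for }uv\in S,\quad \mathbb E_{uv}g=g\text{ for }uv\notin S\}.
$$

This is the Hoeffding decomposition [10]. Let $f_{v,S}$ be the component of $f_v$ in $\mathcal H_S$, so that $\|f\|^2=\sum_{v,S}\|f_{v,S}\|^2$. We say that $f$ has *degree at most $p$* if $f_{v,S}=0$ whenever $|S|>p$.

**Splitting $H$.** Define

$$
(Af)_u=\sum_{v\sim u}H_{uv}\,\mathbb E_{uv}f_v,\qquad (Df)_u=\sum_{v\sim u}(I-\mathbb E_{uv})H_{uv}(I-\mathbb E_{uv})f_v .
$$

Then $D=D^*$ and $(A^*f)_u=\sum_{v\sim u}\mathbb E_{uv}(H_{uv}f_v)$. The entries are centered, so $\mathbb E_{uv}H_{uv}\mathbb E_{uv}=0$ as an operator. Expanding $D$ therefore gives

$$
H=A+A^*+D .
$$

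Multiplication by $H_{uv}$ commutes with integration over every other entry. In components, this gives

$$
(Af)_{u,S}=\sum_{v:\,uv\in S}H_{uv}\,f_{v,S\setminus uv},\qquad (Df)_{u,S}=\sum_{v:\,uv\in S}(I-\mathbb E_{uv})(H_{uv}f_{v,S}). \tag{4}
$$

By independence, a term of the first sum has squared norm exactly $s_{uv}\|f_{v,S\setminus uv}\|^2$. A term of the second sum has norm at most $K\|f_{v,S}\|$.

Thus $A$ raises $|S|$ by one, $A^*$ lowers it by one, and $D$ preserves $S$. All three send vectors supported on one side of $V$ to vectors supported on the other.

**Leaves.** Let $L$ be the orthogonal projection that keeps the components $f_{v,S}$ with $\deg_Sv=1$, that is, those for which $v$ is a leaf of $S$. Let $M=I-L$.

**Lemma 2.** *Let $f$ have degree at most $p$. Then:*

1. *$\|LAf\|^2=\sum_{v,S}d_{v,S}\|f_{v,S}\|^2$, where the numbers $d_{v,S}\in[d_v-|S|s,\ d_v]$ do not depend on $f$;*
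2. *$\|MAf\|^2\le 2ps\,\|f\|^2$;*
3. *$\|Df\|^2\le pK^2\|f\|^2$;*
4. *$\|LDLf\|\le K\|f\|$.*

*Proof.* By (4) and Cauchy–Schwarz,

$$
\|(Af)_{u,S'}\|^2\le(\deg_{S'}u)\sum_{v:\,uv\in S'}s_{uv}\|f_{v,S'\setminus uv}\|^2, \tag{5}
$$

with equality if $\deg_{S'}u\le1$. When summing (5), we reindex by $S=S'\setminus uv$, so that $\deg_{S'}u=1+\deg_Su$.

Summing over the pairs $(u,S')$ with $\deg_{S'}u=1$ gives the identity in part 1, with

$$
d_{v,S}=\sum_{u\sim v:\ \deg_Su=0}s_{uv}.
$$

By (3), this sum omits at most $|S|$ terms of $d_v$, which proves part 1.

Summing (5) over the remaining pairs and using (3) gives part 2:

$$
\|MAf\|^2\le s\sum_{v,S}\|f_{v,S}\|^2\sum_{u\sim v:\ \deg_Su\ge1}(1+\deg_Su)\le 2ps\,\|f\|^2 .
$$

Again by (4) and Cauchy–Schwarz,

$$
\|(Df)_{u,S}\|^2\le K^2(\deg_Su)\sum_{v\sim u}\|f_{v,S}\|^2 .
$$

Summing over $u$ and $S$ and using (3) gives part 3.

Finally, $(LDLf)_{u,S}$ vanishes unless $u$ lies on an edge $uv\in S$ whose endpoints are both leaves of $S$. In that case its norm is at most $K\|f_{v,S}\|$. For fixed $S$ these edges are disjoint, so each $f_{v,S}$ occurs at most once. This proves part 4. ∎

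To bound adjoints we use the following consequence of $\|T^*f\|^2=\langle f,TT^*f\rangle$, valid for any bounded operator $T$:

$$
\text{if }\ \|Tg\|\le a\|g\|\ \text{ for }\ g=T^*f,\quad\text{then }\ \|T^*f\|\le a\|f\|. \tag{6}
$$

We can now prove the key inequality. Put $\lambda_+=1+\sqrt\gamma$ and $\lambda_-=(\sqrt\rho-\sqrt\gamma)_+$.

**Proposition 3.** *Every $\mathbb C^m$-valued $f$ of degree at most $p$ satisfies*

$$
(\lambda_--\theta)\|f\|\le\|Xf\|\le(\lambda_++\theta)\|f\|,\qquad\text{where }\ \theta=K+6pK^2/\sqrt\gamma .
$$

*Proof.* Let $t=pK^2$ and $T=A+MD(L+\tfrac12M)$. Since $D=LDL+MDL+LDM+MDM$, we have

$$
H=T+T^*+LDL. \tag{7}
$$

For $g$ of degree at most $p$, write

$$
Tg=LAg+\big[MAg+MD(L+\tfrac12M)g\big].
$$

The two summands are orthogonal. By parts 2 and 3 of Lemma 2, the bracket has norm at most $(\sqrt2+1)\sqrt t\,\|g\|$. Pythagoras gives

$$
\|LAg\|^2\le\|Tg\|^2\le\|LAg\|^2+6t\|g\|^2. \tag{8}
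$$

Regard $f$ as supported on the columns, so that $\|Hf\|=\|Xf\|$, and normalize $\|f\|=1$. On the columns $\rho\le d_v\le1$. Hence (8) and part 1 of Lemma 2 give

$$
\sqrt{(\rho-t)_+}\le\|Tf\|\le\sqrt{1+6t}\le1+3t .
$$

The vector $T^*f$ has degree at most $p$ and is supported on the rows, where $d_v\le\gamma$. The same argument, followed by (6), gives

$$
\|T^*f\|\le\sqrt{\gamma+6t}\le\sqrt\gamma+3t/\sqrt\gamma .
$$

Also $\|LDLf\|\le K$. The triangle inequality in (7) now gives the upper bound.

The lower bound is trivial unless $\rho>\gamma$. In that case it follows from the reverse triangle inequality in (7), because $\sqrt{(\rho-t)_+}\ge\sqrt\rho-t/\sqrt\rho\ge\sqrt\rho-t/\sqrt\gamma$. ∎

## 3. Proof of Theorem 1

Let $\chi_j$ be the deterministic coordinate vector of column $j$. It has degree $0$.

### Parts (a) and (c)

Part (c) is trivial for $\eta>e$, since its right side is then negative for $C\ge1$. So assume $\eta\le e$.

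Apply Proposition 3 with $p=2k$, where $k=\lceil3\log N/\eta\rceil$. Since $K\le2\eta$ and $pK^2\le6\eta+2K^2$, we have $\theta\le C\eta$. Define $c$, $r>0$ and $Y$ by

$$
[c-r,\ c+r]=\big[(\lambda_--\theta)_+^2,\ (\lambda_++\theta)^2\big],\qquad Y=X^*X-cI .
$$

Let $\mathcal F$ be the space of $\mathbb C^m$-valued vectors of degree at most $2k$. Proposition 3 says that $|\langle f,Yf\rangle|\le r\|f\|^2$ for $f\in\mathcal F$. So the compression of the self-adjoint operator $Y$ to $\mathcal F$ has norm at most $r$.

Multiplication by $Y$ raises the degree by at most two. Therefore $\chi_j,Y\chi_j,\dots,Y^k\chi_j$ all lie in $\mathcal F$, and $\|Y^k\chi_j\|\le r^k$. Writing $\|Y\|_{\rm op}$ for the spectral norm of the random matrix $Y$, we obtain

$$
\mathbb E\|Y\|_{\rm op}^{2k}\le\mathbb E\operatorname{Tr}Y^{2k}=\sum_j\|Y^k\chi_j\|^2\le m\,r^{2k}.
$$

Hence $R=\max(1,\|Y\|_{\rm op}/r)$ satisfies $\mathbb ER^{2k}\le1+m\le N^2$. By the inequalities of Jensen and Markov,

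$$
\mathbb ER\le N^{1/k}\le e^\eta,\qquad\mathbb P(R>e^\eta)\le N^2e^{-2k\eta}\le N^{-3}. \tag{9}
$$

The eigenvalues of $X^*X$ lie in $[c-rR,\ c+rR]$. Since $r\le C$ and $\theta\le C\eta$, they lie in

$$
[\lambda_-^2-\Delta,\ \lambda_+^2+\Delta],\qquad\text{where }\ \Delta=C(\eta+R-1).
$$

Thus $\sigma_{\max}\le\lambda_++\Delta$, and $\sigma_{\min}\ge\lambda_--\Delta/\lambda_-$ if $\lambda_->0$. By (9) and $e^\eta-1\le C\eta$, we have $\mathbb E\Delta\le C\eta$, and $\Delta\le C\eta$ with probability at least $1-N^{-3}$. This proves (a) and (c). ∎

### Part (b)

Let $\Lambda=\eta/\sqrt{\log\eta}$ and $p=\lceil\log N\rceil\le2\log N$. Then $ps\le8$. On vectors of degree at most $p$, parts 1 and 2 of Lemma 2 give $\|Af\|\le\sqrt{17}\,\|f\|\le5\|f\|$. By (6), also $\|A^*f\|\le5\|f\|$.

Expand $H^p=(A+A^*+D)^p$ into $3^p$ products. Suppose that a product $W$ has exactly $\ell$ factors equal to $A$. As we apply its factors to $\chi_j$, the degree never exceeds $\ell$. By part 3 of Lemma 2, each factor $D$ then multiplies the norm by at most $x=K\sqrt\ell$. Therefore

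$$
\|W\chi_j\|^{1/p}\le5\max(1,x)^{1-\ell/p}.
$$

We claim that the right side is at most $5\Lambda$. If $x\le\sqrt\eta$, this follows from $1\le\sqrt\eta\le\Lambda$. If $x>\sqrt\eta$, use $\ell/p\ge x^2/(2\eta^2)$ and $\log x\ge\frac12\log\eta$ to get

$$
x^{1-\ell/p}\le x\exp\!\Big(-\frac{x^2}{4\Lambda^2}\Big)\le\Lambda .
$$

The last step is $z\le1+z^2/4\le e^{z^2/4}$ with $z=x/\Lambda$.

Summing over the products gives $\|H^p\chi_j\|\le(15\Lambda)^p$. Hence

$$
\mathbb E\,\sigma_{\max}^{2p}\le\mathbb E\operatorname{Tr}(X^*X)^p=\sum_j\|H^p\chi_j\|^2\le N(15\Lambda)^{2p}.
$$

It follows that $\mathbb E\sigma_{\max}\le15\sqrt e\,\Lambda$ and $\mathbb P(\sigma_{\max}>15e^2\Lambda)\le Ne^{-4p}\le N^{-3}$. This completes the proof of Theorem 1. ∎

## 4. The statements of Dumitriu and Zhu

We use the numbering of the arXiv version of [8], where $\gamma=\Omega(1)$ throughout. Row and column sums are interchanged in its Assumption 3 and Corollary 2.7. We follow the convention of its proofs (Lemma 3.5 and Section 7), which is that of (1).

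**Largest singular value [8, Theorem 2.8].** The hypotheses are (1) with $K=1/q$ and $\rho=0$, after transposing if necessary, together with

$$
s_{ij}\le\kappa/N,\qquad\gamma^{-1/4}\le q\le N^{1/10}\kappa^{-1/9}\gamma^{-1/18}.
$$

They imply

$$
s_{ij}\le N^{-1/10}q^{-9}\gamma^{-1/2}\le N^{-1/10}\le4/\log N .
$$

So (a) and (b) give their conclusion

$$
\sigma_{\max}\le1+\sqrt\gamma+O\!\left(\frac{\eta}{\sqrt{\max(1,\log\eta)}}\right),
$$

both in expectation and with probability at least $1-N^{-3}$.

**Smallest singular value [8, Theorem 2.9].** The further hypotheses include $n\ge m$, $\rho-\sqrt\gamma=\Omega(1)$, and $q\ge C\delta^{-1}\gamma^{-1/2}\sqrt{\log n}$ for some $\delta\in(0,1)$. The conclusion is (2) with error $O(\delta^{1/4})$.

Under these hypotheses $\eta=O(\delta)$ and $\sqrt\rho-\sqrt\gamma\ge\rho-\sqrt\gamma=\Omega(1)$. So (c) gives

$$
\sigma_{\min}\ge\sqrt\rho-\sqrt\gamma-O(\delta),
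$$

both in expectation and with probability at least $1-n^{-3}$. This implies their bound, because $\delta\le\delta^{1/4}$ and

$$
(\sqrt\rho-\sqrt\gamma)^2-(1-\sqrt\gamma)(\rho-\sqrt\gamma)=\sqrt\gamma\,(1-\sqrt\rho)^2\ge0 .
$$

**Random bipartite graphs [8, Theorems 2.2 and 2.4].** Let $G$ have independent Bernoulli$(p_{ij})$ entries, and let $d$ be the maximal expected degree. These theorems assert the same two bounds for $X=(G-\mathbb EG)/\sqrt d$. Here $K=d^{-1/2}$ and $s_{ij}=p_{ij}(1-p_{ij})/d$.

Their hypotheses $d\ge\gamma^{-1/2}$ and $d^{7/2}\max p_{ij}\le N^{-1/10}$ give $s_{ij}\le N^{-1/10}$. For the lower bound they also assume $d\ge C\delta^{-2}\gamma^{-1}\log n$, which gives $\eta=O(\delta)$. Both deductions above therefore apply.

**The sparse Bai–Yin theorem [8, Corollary 2.7].** The next corollary covers graphs with $d=\omega(\log n)$, $\max p_{ij}\to0$, and expected degrees uniformly $(1+o(1))d$ on the columns and $(y+o(1))d$ on the rows. The restriction $d\le n^{1/5}$ of [8] is not needed.

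**Corollary 4.** *Consider a sequence of $n\times m$ matrices with independent centered entries bounded by $K=o(1/\sqrt{\log n})$, where $m/n\to y\in(0,1)$. Suppose that the column sums of $(s_{ij})$ tend uniformly to $1$ and the row sums tend uniformly to $y$. Then, almost surely,*

$$
\sigma_{\max}\to1+\sqrt y,\qquad\sigma_{\min}\to1-\sqrt y .
$$

*Proof.* After rescaling by $1+o(1)$, condition (1) holds with $\rho\to1$ and $\gamma\to y$. Theorem 1 and the Borel–Cantelli lemma give, almost surely,

$$
\limsup\sigma_{\max}\le1+\sqrt y,\qquad\liminf\sigma_{\min}\ge1-\sqrt y .
$$

For the reverse inequalities, [8] invokes the Marchenko–Pastur law. For completeness, we derive what is needed from Lemma 2.

Fix $k$ and put $U=LA$. By Lemma 2 and (6), the operator

$$
H-U-U^*=MA+(MA)^*+D
$$

has norm $o(1)$ on vectors of degree at most $2k$. By part 1 of Lemma 2, $U^*U$ multiplies each component $f_{v,S}$ of such a vector by $d_{v,S}=d_v+o(1)$.

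Let $(b_1,b_2,b_3,\dots)=(1,\sqrt y,1,\sqrt y,\dots)$. Put $h_\ell=U^\ell\chi_j/(b_1\cdots b_\ell)$ for $\ell\ge0$. Then $U^*h_0=0$, and $h_\ell\perp h_0$ for $\ell\ge1$. Uniformly in $j$ and $\ell\le2k$,

$$
Hh_\ell=b_{\ell+1}h_{\ell+1}+b_\ell h_{\ell-1}+o(1),
$$

where the second term is absent for $\ell=0$. Let $J$ be the symmetric tridiagonal operator on $\ell^2(\{0,1,\dots\})$ with zero diagonal and off-diagonal entries $b_1,b_2,\dots$. Iterating the recurrence gives

$$
\frac1m\,\mathbb E\operatorname{Tr}(X^*X)^k=\frac1m\sum_j\langle\chi_j,H^{2k}\chi_j\rangle\longrightarrow(J^{2k})_{00}.
$$

By the method of moments, the mean eigenvalue distribution of $X^*X$ converges weakly to the spectral measure $\mu$ of $J^2$ at site $0$.

On the even sites, $J^2$ is tridiagonal with diagonal $(1,1+y,1+y,\dots)$ and all off-diagonal entries equal to $\sqrt y$. The vector at site $0$ is cyclic for this operator, so the support of $\mu$ is its spectrum. The operator is a rank-one perturbation of one with constant coefficients. By Weyl's theorem on the essential spectrum, the support of $\mu$ therefore contains $[(1-\sqrt y)^2,(1+\sqrt y)^2]$.

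Fix an open interval around either endpoint, and let $Z$ count the eigenvalues of $X^*X$ in it. Weak convergence gives $\mathbb EZ=\Omega(n)$. Changing one row of $X$ changes $X^*X$ by rank at most two, and hence changes $Z$ by at most four. The bounded differences inequality [12], applied to the $n$ independent rows, gives

$$
\mathbb P(Z=0)\le\exp\!\big(-(\mathbb EZ)^2/(8n)\big)=e^{-\Omega(n)}.
$$

By Borel–Cantelli, the interval almost surely contains an eigenvalue for all large $n$. Taking a countable family of intervals shrinking to the two endpoints finishes the proof. ∎

## References

1. L. Accardi and M. Bożejko, *Interacting Fock spaces and Gaussianization of probability measures*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 1 (1998), 663–670.
2. Z. D. Bai and Y. Q. Yin, *Limit of the smallest eigenvalue of a large dimensional sample covariance matrix*, Ann. Probab. 21 (1993), 1275–1294.
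3. A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang, *Matrix concentration and equivalent operators on Fock spaces*, arXiv:2610.01982 (2026).
4. A. S. Bandeira and R. van Handel, *Sharp nonasymptotic bounds on the norm of random matrices with independent entries*, Ann. Probab. 44 (2016), 2479–2506.
5. F. Benaych-Georges, C. Bordenave and A. Knowles, *Spectral radii of sparse random matrices*, Ann. Inst. Henri Poincaré Probab. Stat. 56 (2020), 2141–2161.
6. T. Brailovskaya and R. van Handel, *Universality and sharp matrix concentration inequalities*, Geom. Funct. Anal. 34 (2024), 1734–1838.
7. I. Dumitriu, H.-X. Wang, Z. Wang and Y. Zhu, *Singular values of sparse random rectangular matrices: Emergence of outliers at criticality*, arXiv:2508.01456 (2025).
8. I. Dumitriu and Y. Zhu, *Extreme singular values of inhomogeneous sparse random rectangular matrices*, Bernoulli 30 (2024), 2904–2931; arXiv:2209.12271.
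9. D. Heidary, *SparseStack is an optimal oblivious subspace embedding*, arXiv:2609.02978 (2026).
10. W. Hoeffding, *A class of statistics with asymptotically normal distribution*, Ann. Math. Statist. 19 (1948), 293–325.
11. R. Latała, R. van Handel and P. Youssef, *The dimension-free structure of nonhomogeneous random matrices*, Invent. Math. 214 (2018), 1031–1080.
12. C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics 1989, Cambridge University Press, 148–188.
13. J. A. Tropp, *Universality laws for random matrices via exchangeable counterparts*, arXiv:2603.05803 (2026).
14. J. A. Tropp, *Comparison theorems for the extreme eigenvalues of a random symmetric matrix*, arXiv:2603.04365 (2026).
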